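\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\Grow}{\mathrm{Grow}}

\title{Simpler Trees for Santa Claus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Max-min degree arborescence is a special case of the Santa Claus problem.
Given a directed graph with sources and sinks, one has to grow disjoint
arborescences from all sources so that the smallest out-degree of a non-sink
vertex in them is as large as possible. Bamas and Rohwedder [STOC'23] proved
that it has a $\mathrm{poly}(\log\log n)$-approximation in quasi-polynomial
time, and Li (2026) improved the ratio to a constant. Both proofs round a
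lift-and-project LP using a form of the Lov\'asz Local Lemma.

We give a short, elementary proof of the theorem of Bamas and Rohwedder, in
the form of a deterministic $O(\log\log n)$-approximation in time
$n^{O(\log n)}$. It uses neither linear programming nor probability. A single
source is handled by running a greedy depth-first search twice, the second
time in the opposite order. The sources are then combined by an auction that
ends after at most four rounds per source on average.
\end{abstract}

\section{Introduction}
The Santa Claus problem asks for a distribution of indivisible gifts among
children, each with their own additive valuation, that maximizes the smallest
value received by a child. Whether it has a sublogarithmic approximation in
quasi-polynomial time is a well-known open question.

Much of the work on this question concerns a special case isolated by Bateni,
Charikar, and Guruswami~\cite{BCG09}, the \emph{max-min degree arborescence}
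problem. Its input is a directed graph $G=(V,E)$ on $n$ vertices with sources
$S\subseteq V$ and sinks $T\subseteq V$. A family of vertex-disjoint
arborescences, one rooted at each source, has \emph{value} $k$ if each of its
non-sink vertices has at least $k$ children. We seek a family of the largest
possible value, denoted by $\OPT$. Bateni et al.\ obtained a polylogarithmic
approximation in quasi-polynomial time, as did Chakrabarty, Chuzhoy, and
Khanna~\cite{CCK09} for the whole Santa Claus problem. Bamas and
Rohwedder~\cite{BR23} lowered the ratio for arborescences to
$\mathrm{poly}(\log\log n)$, and recently Li~\cite{Li26} lowered it to a
constant.

In this paper we reprove the theorem of Bamas and Rohwedder, for arbitrary
graphs and any number of sources. Our algorithm is deterministic, runs in time
$n^{O(\log n)}$, and has ratio $O(\log\log n)$. The only outside results we
use are Hall's theorem and polynomial-time algorithms for bipartite matching
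and maximum flow.

\subsection{Other related work}
The original proof~\cite{BR23} solves an LP with one variable per path,
sparsifies its solution, and applies the Lov\'asz Local Lemma in two separate
multi-stage arguments. It passes from one source to many by a local search in
the style of Haxell~\cite{Hax95}. We keep its description of solutions by
paths and its division into a single-source and a multi-source part. The
geometric weights in Definition~\ref{def:heavy} are modeled on the pruning
lemma in~\cite[Section~5]{BR23}.

The closest work is that of Li, who reaches the ratio $O(\log\log n)$ on the
way to a constant (see the roadmap in~\cite[Section~2]{Li26}). This is the
simplest earlier route to the theorem that we know. It solves the path LP,
proves a minimum-cost rounding theorem for one source, converts that theorem
into distributions over trees by duality and the ellipsoid method~\cite{CV02},
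and selects from the distributions by partial resampling~\cite{HS19}. Our
proof needs none of these four steps. Two of its ingredients do appear in
Li's paper. One is the greedy algorithm for a single source in a
\emph{layered} graph, which Li analyzes against the LP. The other is to
resolve conflicts only between depths in a common interval $[2^i,2^{i+1})$,
where a gain exponential in one depth pays for a loss exponential in the
other.

The greedy algorithm descends from the recursive greedy method for directed
Steiner trees~\cite{CCC99}. An unpublished adaptation to layered arborescence
instances by Rohwedder, with ratio proportional to the depth, is reported
in~\cite{Bam25}. Ascending auctions for matching go back
to~\cite{Ber88,DGS86}. Charging evicted items to the larger bids that replace
them is familiar from streaming matching~\cite{FKM05}, and acting only after
substantial change resembles the lazy updates of~\cite{AKS17}. To our
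knowledge, the reversed second search and the auction of
Section~\ref{sec:auction} are new.

\subsection{Informal overview of techniques}
Consider one source and grow a tree depth first, always taking the first
children below which the recursion succeeds. If we aim for a quarter of the
optimal degree, each level of our tree is exponentially smaller than the same
level of the optimum, so it obstructs little of that level. The trouble is
that our many deep vertices may cover the few shallow vertices of the optimum.
We therefore let a chosen vertex block only later uses at the \emph{same or
greater} depth. The search now succeeds, but it may repeat a vertex. When it
does, the later occurrence is strictly shallower. We then search the resulting
tree once more, in the opposite order. If two occurrences of a vertex survived
both searches, each would be shallower than the other.

With several sources, the trees compete in an auction. A source tries to build
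a tree from vertices it can afford, and it raises its budget if it fails. If
it succeeds, it marks up the prices of these vertices so much that others
cannot ruin the tree without paying its entire budget. Thus ruined trees are
paid for by later bids. Raised budgets are also paid for by bids, since a
source fails only when its optimal tree has become expensive, and the optimal
trees are disjoint. But the bids add up to only a third of the budgets behind
them, so the auction must stop quickly. We sell one copy of each vertex per
interval of depths $[2^i,2^{i+1})$, which is the only step that loses more
than a constant factor.

\subsection{Relevance to the Santa Claus problem}
Under the Almost-Exponential Time Hypothesis, neither max-min degree
arborescence nor the Santa Claus problem has a polylogarithmic approximation
in polynomial time~\cite{APV26}, so quasi-polynomial time is a natural setting
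for both. Our argument relies on all vertices having the same demand, and we
make no claim about the general problem. We also do not recover Li's constant
ratio on general instances or his extension to weighted edges.

\section{Overview}\label{sec:overview}
We may assume that $S$ is nonempty and disjoint from $T$, and that no edge
enters a source or leaves a sink. If $\OPT\ge1$, then there are
vertex-disjoint paths from all sources to sinks. They form a family of
value~$1$, which a maximum flow computation finds. From now on we assume
$\OPT\ge1$, and we set
\[
  h=\lfloor\log_2 n\rfloor \qquad\text{and}\qquad K=\lfloor\log_2 h\rfloor+1 .
\]

Let $P$ be the set of simple paths, viewed as vertex sequences, that start at
a source and have at most $h$ edges. Thus $|P|\le n^{O(\log n)}$. The
\emph{length} $|p|$ of a path is its number of edges, and its \emph{endpoint}
is its last vertex. A path is \emph{closed} if its endpoint is a sink and
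\emph{open} otherwise. The \emph{children} of $p$ are its one-edge extensions
in $P$.

For an integer $d\ge1$, a \emph{degree-$d$ tree} for a source $s$ is a
prefix-closed set $Q\subseteq P$ of paths starting at $s$, including the
trivial path $(s)$, in which every open path has exactly $d$ children. It
contains at most $d^j$ paths of length $j$. A \emph{degree-$d$ solution} is a
union of such trees, one for each source. The \emph{congestion} of a tree or
solution is the largest number of its paths with a common endpoint. If this
number is $1$, we call it \emph{congestion-free}.

The first two lemmas are standard~\cite{BCG09,BR23,Li26}, and we include their
proofs for completeness.

\begin{lemma}\label{lem:congestion}
Let $t\ge1$ be an integer. A degree-$Kt$ solution $Q$ with congestion at most
$K$ can be turned into a family of value $t$ in polynomial time.
\end{lemma}
\begin{proof}
Let $W$ be the set of endpoints of open paths in $Q$. For each $u\in W$ fix
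one path of $Q$ that ends in $u$, and let $N(u)$ consist of the $Kt$ endpoints
of its children in $Q$. Every vertex lies in at most $K$ of these sets, so
$|\bigcup_{u\in X}N(u)|\ge t|X|$ for all $X\subseteq W$. By Hall's theorem, a
bipartite matching computation selects for each $u\in W$ edges to $t$ vertices
of $N(u)$ so that no vertex is entered twice. No source is entered at all.
Hence the selected edges reachable from the sources form disjoint
arborescences, and each of their non-sink vertices lies in $W$.
\end{proof}

\subsection{Bounded depth solution}
\begin{lemma}\label{lem:depth}
For every integer $k$ with $1\le k<\OPT$ there is a congestion-free degree-$k$
solution.
\end{lemma}
\begin{proof}
In an optimal family, let the size of a vertex be the number of vertices in
its subtree. At every non-sink vertex discard a child of largest size and keep
$k$ of the others. The size drops by a factor of at least $2$ along each kept
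edge, so all remaining paths from the sources have length at most $h$.
\end{proof}

\subsection{Heavy sets and the two main lemmas}
We measure as follows how much a set of forbidden paths obstructs a tree.

\begin{definition}\label{def:heavy}{\rm
A set $R\subseteq P$ is \emph{heavy} for a degree-$k$ tree $Q$ if
\[
  \sum_{p\in Q\cap R}(2/k)^{|p|}\ge1 .
\]}
\end{definition}

\begin{lemma}\label{lem:single}
Given a source $s$, an integer $d\ge1$, and $R\subseteq P$, we can in time
$n^{O(\log n)}$ either find a congestion-free degree-$d$ tree for $s$ that is
disjoint from $R$, or correctly report that $R$ is heavy for every
congestion-free tree for $s$ of degree at least $16d$.
\end{lemma}

We prove this in Section~\ref{sec:single}. In Section~\ref{sec:auction} we use
it as a black box to obtain the next lemma.

\begin{lemma}\label{lem:auction}
Given an integer $d\ge1$, we can in time $n^{O(\log n)}$ either find a
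degree-$d$ solution with congestion at most $K$, or correctly report that
there is no congestion-free solution of degree $2^{13}d$.
\end{lemma}

\subsection{Connecting the dots}
\begin{theorem}\label{thm:main}
The max-min degree arborescence problem has a deterministic
$O(\log\log n)$-approximation algorithm with running time $n^{O(\log n)}$.
\end{theorem}
\begin{proof}
For $t=1,\dots,n$ run Lemma~\ref{lem:auction} with $d=Kt$, and apply
Lemma~\ref{lem:congestion} whenever it returns a solution. Output the best of
these families and the family of value $1$ given by maximum flow. Let $a$ be
the best value attained, so $1\le a<n$. The run with $t=a+1$ returned no
solution. Lemmas~\ref{lem:depth} and~\ref{lem:auction} therefore give
\[
  \OPT\le 2^{13}K(a+1)\le 2^{14}K\cdot a=O(\log\log n)\cdot a . \qedhere
\]
\end{proof}

\section{Computing a tree for a single source}\label{sec:single}
Here we prove Lemma~\ref{lem:single}. Our search has three parameters: a
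degree $a\ge1$, a forbidden set $R\subseteq P$, and a linear order on $V$. A
path $p$ is \emph{blocked} by a set $U\subseteq P$ if $p\in R$, or if $U$
contains a path of length at most $|p|$ with the same endpoint as $p$. The
procedure $\Grow(p,U)$ is as follows.
\begin{enumerate}
\item If $p$ is blocked by $U$, fail. Otherwise, if $p$ is closed, return
  $\{p\}$.
\item Set $Q=\emptyset$. For each child $q$ of $p$, in the order of their
  endpoints, call $\Grow(q,U\cup Q)$ and add its output to $Q$ if it succeeds.
  As soon as $a$ of these calls have succeeded, return $Q\cup\{p\}$.
\item If the children run out, fail.
\end{enumerate}
A \emph{search} is the call $\Grow((s),\emptyset)$. It visits each path of $P$
at most once, so it takes time $n^{O(\log n)}$. If it succeeds, it outputs a
degree-$a$ tree disjoint from $R$.

Suppose that two distinct paths of the output have the same endpoint. As paths
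are simple, neither is a prefix of the other, so they continue along different
children of their longest common prefix. When the later one was visited, the
earlier one was in $U$ and did not block it. Hence
\begin{equation}\label{eq:order}
  \text{of two output paths with the same endpoint, the one visited later is
  strictly shorter.}
\end{equation}

\begin{claim}\label{cla:greedy}
Let $Q^*$ be a tree for $s$ of degree $k\ge4a$ in which no two paths agree in
both endpoint and length. If the search fails, then $R$ is heavy for $Q^*$.
\end{claim}
\begin{proof}
For $p\in Q^*$ and $U\subseteq P$ let
\[
  \Phi(p,U)=\sum_q(2/k)^{|q|-|p|},
\]
where $q$ ranges over the paths of $Q^*$ that are blocked by $U$ and have $p$
as a prefix, possibly $q=p$. This quantity is nondecreasing in $U$. We show,
by induction from long paths to short ones, that $\Phi(p,U)\ge1$ whenever
$\Grow(p,U)$ fails. The claim is the case $p=(s)$, $U=\emptyset$.

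If $p$ is blocked by $U$, the term $q=p$ suffices. Otherwise $p$ is open and
all of its children were tried. Let $Q$ be the set at the end of step~2. Each
of the $k$ children $q$ of $p$ in $Q^*$ satisfies $\Phi(q,U\cup Q)\ge1$:
either $q\in Q$, and then $q$ blocks itself, or its call failed with a subset
of $U\cup Q$, and then induction applies. Therefore
\[
  \Phi(p,U\cup Q)\ge k\cdot(2/k)=2 .
\]
At most $a-1$ calls succeeded, so $Q$ has at most $(a-1)a^{j-1}$ paths of
length $|p|+j$ for each $j\ge1$. Such a path blocks no shorter path, and it
blocks at most one path of $Q^*$ of each length $|p|+i$ with $i\ge j$. Since
$2/k\le1/(2a)$,
\[
  \Phi(p,U\cup Q)-\Phi(p,U)
  \le\sum_{j\ge1}(a-1)a^{j-1}\sum_{i\ge j}(2a)^{-i}
  =\frac{2a-2}{2a-1}<1 .
\]
Thus $\Phi(p,U)\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Search with degree $4d$, forbidden set $R$, and any order on $V$. If this
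fails, Claim~\ref{cla:greedy} justifies the report. Otherwise let $Q_1$ be the
output. By~\eqref{eq:order}, no two of its paths agree in both endpoint and
length.

Search again with degree $d$, forbidden set $P\setminus Q_1$, and the
\emph{reverse} order on $V$. This forbidden set misses $Q_1$, so the search
succeeds by Claim~\ref{cla:greedy} with $Q^*=Q_1$. It outputs a degree-$d$
tree $Q_2\subseteq Q_1\subseteq P\setminus R$. Two distinct paths of $Q_2$
with the same endpoint would have been visited in opposite orders by the two
searches. By~\eqref{eq:order}, each would be strictly shorter than the other.
Hence $Q_2$ is congestion-free.
\end{proof}

\section{From single source to multiple sources}\label{sec:auction}
It remains to prove Lemma~\ref{lem:auction}. Let $D=16d$.

\paragraph*{Items, prices, and budgets.}
The \emph{item} of a nontrivial path $p\in P$ with endpoint $v$ is the pair
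$(v,\lfloor\log_2|p|\rfloor)$. There are at most $K$ items per vertex, and
paths $p,q$ with the same item satisfy $|q|\le2|p|$. Every item has a price,
initially $0$, and we write $\price(p)$ for the price of the item of $p$.

Every source $s$ has a \emph{budget} $b_s$, initially $1$, and from time to
time it buys a degree-$D$ tree. Let $Q_s$ be the tree it bought last. A
nontrivial path of $Q_s$ is \emph{lost} if a tree bought later contains a path
with the same item. The source is \emph{unhappy} if it has no tree yet, or if
its set of lost paths is heavy for $Q_s$.

\paragraph*{The algorithm.}
While there is an unhappy source $s$, perform the following \emph{round}. Give
each nontrivial path $p$ starting at $s$ the \emph{limit} $b_s(4D)^{-|p|}$,
and let $R$ be the set of those paths whose price exceeds their limit. Apply
Lemma~\ref{lem:single} to $s$, $D$, and $R$.
\begin{itemize}
\item If it finds a tree, then $s$ buys it. For each nontrivial path $p$ of
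  the tree, set $\price(p)$ to $8^{|p|}$ times its limit, that is, to
  $b_s(2/D)^{|p|}$.
\item Otherwise increase $b_s$ by $1$.
\end{itemize}
A bought tree is congestion-free, so its paths have distinct items and the
update is well defined. Prices never decrease, because each old price was at
most the limit.

Once no source is unhappy, apply Lemma~\ref{lem:single} to each source $s$
with degree $d$, forbidding the lost paths of $Q_s$ and all paths outside
$Q_s$. This set is not heavy for the degree-$16d$ tree $Q_s$, so we obtain a
degree-$d$ tree. Paths that are not lost have distinct items, also across
sources, and a source is the endpoint only of its trivial path. Hence these
trees form a degree-$d$ solution with congestion at most $K$.

\paragraph*{Analysis.}
Suppose that there is a congestion-free solution $Q^*$ of degree
$k=2^{13}d=512D$. We bound the number of rounds. Consider the state after any
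finite number of them, and let $B$ be the sum, over all purchases so far, of
the buyer's budget at the time. We count each nontrivial path of each purchase
as one \emph{bid}, with the limit it had in that round. Let $M$ be the sum of
the limits of all bids. The limits in a purchase with budget $b$ add up to at
most $b\sum_{j\ge1}D^j(4D)^{-j}=b/3$, so
\begin{equation}\label{eq:third}
  M\le B/3 .
\end{equation}

\begin{claim}\label{cla:replaced}
The purchases whose buyer has since bought another tree contribute at most $M$
to $B$.
\end{claim}
\begin{proof}
Consider such a purchase, made with budget $b$. Just before the buyer replaced
the tree, its lost paths formed a heavy set. Thus the prices $b(2/D)^{|p|}$
that the purchase set for these paths add up to at least $b$. Each of these
prices is at most the limit of the next bid on the same item, and we charge it
to that bid. A bid is charged only by the preceding bid on its item, hence at
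most once.
\end{proof}

\begin{claim}\label{cla:budgets}
The current budgets satisfy $\sum_{s\in S}(b_s-1)\le M$.
\end{claim}
\begin{proof}
Let $Q^*_s$ be the tree of $s$ in $Q^*$. If $b_s>1$, consider the round in
which the budget of $s$ rose from $b_s-1$ to $b_s$. By Lemma~\ref{lem:single},
the set $R$ of that round was heavy for $Q^*_s$. The paths in $R$ had prices
above their limits, and prices have not decreased since. As
$2/k=1/(64\cdot4D)$, the current prices satisfy
\[
  b_s-1\le\sum_{p\in Q^*_s\cap R}64^{-|p|}\,(b_s-1)(4D)^{-|p|}
       \le\sum_{p\in Q^*_s\cap R}64^{-|p|}\,\price(p) .
\]
Each price on the right is positive, so it was set by the most recent bid $q$
on the item of $p$, and it equals $8^{|q|}$ times the limit of that bid. Since
$|q|\le2|p|$, the term $64^{-|p|}\price(p)$ is at most this limit. Now sum
over $s$. Distinct paths of $Q^*$ have distinct items, so no bid is counted
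twice.
\end{proof}

The latest purchase of a source $s$ contributes at most $b_s$ to $B$.
Combining the two claims with~\eqref{eq:third} gives
\[
  B\le M+\sum_{s\in S}b_s\le|S|+2M\le|S|+\tfrac23B ,
\]
so $B\le3|S|$ and $M\le|S|$. Every purchase adds at least $1$ to $B$, and by
Claim~\ref{cla:budgets} at most $M$ rounds increase a budget. Hence there are
at most $4|S|$ rounds.

If a source is still unhappy after $4|S|$ rounds, we may therefore stop and
report that $Q^*$ does not exist. In either case the algorithm makes at most
$5|S|$ calls to Lemma~\ref{lem:single}, and all prices are rationals of
polynomial bit length. The running time is $n^{O(\log n)}$. This proves
Lemma~\ref{lem:auction} and completes the proof of Theorem~\ref{thm:main}.
\qed

\end{document}
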